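\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\bdy}{\partial}
\newcommand{\HFa}{\widehat{\mathit{HF}}}
\newcommand{\CFa}{\widehat{\mathit{CF}}}
\newcommand{\CFDa}{\widehat{\mathit{CFD}}}
\newcommand{\CFAa}{\widehat{\mathit{CFA}}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\spinc}{\mathfrak{s}}
\newcommand{\SpinC}{\mathrm{spin}^c}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\guts}{guts}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
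\newtheorem{convention}[theorem]{Convention}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Bordered Floer homology, minimal genus and essential annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the bordered Floer module of a $3$-manifold with incompressible boundary, graded by first homology, determines the least complexity of a surface spanning any multicurve in the boundary. In particular it detects essential annuli with non-isotopic ends, and it determines the product regions of the characteristic submanifold other than pairs of pants. We deduce a lower bound for hyperbolic volume and a Floer-theoretic form of Johannson's finiteness theorem. For instance, no pseudo-Anosov map preserves the graded module of a hyperbolic manifold with geodesic boundary.
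\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Many applications of Heegaard Floer homology rest on two theorems about surfaces: it determines the Thurston norm of a closed $3$-manifold~\cite{OS04b}, and it recognizes fibers~\cite{Ni09}. Bordered Floer homology~\cite{LOT18} assigns a module $\CFDa(Y)$ to a $3$-manifold $Y$ with parametrized boundary, and one would like to know which properly embedded surfaces this module sees. Alishahi and Lipshitz proved that it detects homologically essential compressing disks~\cite{AL19}. They later showed that it recognizes handlebodies, up to certain connected summands, as well as the mapping classes that extend over a given compression body~\cite{AL23}.

Those results are about disks. Once the boundary is incompressible, the important surfaces are annuli. They make up the part of the characteristic submanifold that meets the boundary, they obstruct hyperbolic metrics with geodesic boundary, and twisting along them produces symmetries of infinite order. This paper treats annuli, as a special case of surfaces of arbitrary genus.

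\begin{convention}\label{conv}
Throughout, $F$ is a closed, connected, oriented surface of genus at least $2$. The letters $Y$ and $Y'$ denote compact, connected, oriented, irreducible $3$-manifolds whose boundary is incompressible and is identified with $F$. A \emph{multicurve} is a nonempty oriented union of disjoint essential simple closed curves in $F$.
\end{convention}

The module $\CFDa(Y)$ has a grading by first homology, which refines its splitting along $\SpinC$-structures. Call $Y$ and $Y'$ \emph{Floer equivalent} if their graded modules are homotopy equivalent (Definition~\ref{def:equiv}).

For a compact surface $S$, let $\chi_-(S)$ be the sum of $\max(0,-\chi)$ over its components. For a multicurve $C$, set
\[
x_Y(C)=\min\{\chi_-(S)\mid S\subset Y\text{ properly embedded and oriented, }\bdy S=C\},
\]
where $\min\emptyset=\infty$. For a closed $3$-manifold $M$, set
\[
\Delta(M)=\{\PD(\spinc-\spinc')\mid \HFa(M,\spinc)\neq0,\ \HFa(M,\spinc')\neq 0\}\subset H_1(M).
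\]
The \emph{Floer width} $w_M(\eta)$ of a class $\eta\in H^1(M;\ZZ)$ is the maximum of $\eta$ on $\Delta(M)$.

\begin{construction}\label{con:M}
Let $A\subset F$ be a regular neighborhood of a multicurve $C$. Let $N=Y\cup_A(-Y)$, and let $M_C(Y)$ be the double of $N$ along its whole boundary. The annuli $A\subset N$ double to a union of tori $T\subset M_C(Y)$ containing $C$. Let $\kappa\in H^1(T;\ZZ)$ be Poincar\'e dual to $C$.

After slightly shrinking the four copies of $\pm Y$, we can view $M_C(Y)$ as the result of gluing them to a compact manifold $W_C\supset T$ that depends only on $C$.
\end{construction}

\begin{theorem}\label{thm:genus}
For every multicurve $C$,
\begin{equation}\label{eq:genus}
2\,x_Y(C)=\min\{w_{M_C(Y)}(\eta)\mid \eta\in H^1(M_C(Y);\ZZ),\ \eta|_T=\kappa\}.
\end{equation}
The right side depends only on the graded module $\CFDa(Y)$. That is, if $Y$ and $Y'$ are Floer equivalent then $x_Y=x_{Y'}$.
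\end{theorem}

\begin{corollary}\label{cor:annuli}
Let $c_0$ and $c_1$ be disjoint, oriented, essential simple closed curves in $F$. Then $C=c_0\cup(-c_1)$ bounds an annulus in $Y$ if and only if the right side of Equation~\eqref{eq:genus} is zero.
\end{corollary}

The corollary needs no homological hypothesis, so it covers separating annuli. It does require that the two curves be given. For annuli with homologically nontrivial boundary there is a test which does not, parallel to the test for disks in~\cite{AL19}. Recall that the double $DY=(-Y)\cup_FY$ satisfies $\HFa(DY)\cong H_*\Mor(\CFDa(Y),\CFDa(Y))$~\cite{LOT11}.

\begin{theorem}\label{thm:one-test}
There is a properly embedded annulus $B\subset Y$ with $[\bdy B]\neq0$ in $H_1(F)$ if and only if the span of $\Delta(DY)$ in $H_1(DY;\QQ)$ does not contain the image of $H_1(F;\QQ)$.
\end{theorem}

Annuli assemble into $I$-bundles. A \emph{product region} in $Y$ is an embedding $j\colon S\times[0,1]\to Y$ which is $\pi_1$-injective on each component and satisfies $j^{-1}(F)=S\times\{0,1\}$. Here $S$ is a compact oriented surface, each of whose components has negative Euler characteristic.

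\begin{theorem}\label{thm:window}
Suppose $Y$ and $Y'$ are Floer equivalent. Let $j\colon S\times[0,1]\to Y$ be a product region, where no component of $S$ is a pair of pants. Then there is a product region $j'\colon S\times[0,1]\to Y'$ such that the restrictions of $j$ and $j'$ to $S\times\{0,1\}$ are isotopic in $F$.
\end{theorem}

Let $\cA(Y)$ be the set of isotopy classes of essential curves in $F$ which cobound an annulus in $Y$ with a disjoint, non-isotopic curve. By Corollary~\ref{cor:annuli}, the graded module determines $\cA(Y)$. So it also determines the following lower bound, in which $v_8$ is the volume of the regular ideal octahedron.

\begin{corollary}\label{cor:volume}
Let $G\subset F$ be a $\pi_1$-injective subsurface, each component of which has Euler characteristic at most $-3$. Suppose every curve in $\cA(Y)$ can be isotoped off $G$. Then every closed, oriented hyperbolic $3$-manifold which contains $Y$, with $F$ incompressible, has volume at least $\frac12v_8|\chi(G)|$.
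\end{corollary}

Finally, suppose $Y$ has no essential annuli or tori. Equivalently, $Y$ is hyperbolic with geodesic boundary. Johannson proved that only finitely many mapping classes of $F$ extend over $Y$~\cite{Joh79}. A mapping class that extends preserves the graded module, so one can ask whether the stabilizer of the module is still small. Write $Y_\phi$ for $Y$ with its boundary parametrization changed by the mapping class $\phi$.

\begin{theorem}\label{thm:johannson}
Suppose $Y$ has no essential annuli or tori, and $Y_\phi$ is Floer equivalent to $Y$. Then some positive power of $\phi$ is supported on a possibly empty subsurface $U\subset F$ for which $H_1(U;\QQ)\to H_1(Y;\QQ)$ is zero. Every component of $U$ is planar. In particular, $\phi$ is not pseudo-Anosov.
\end{theorem}

For products and for compression bodies, the stabilizer of the bordered invariant was determined in~\cite{LOT13,AL23}.

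The Floer-theoretic inputs to these results are the pairing theorem and the detection of the Thurston norm. The closest earlier work is in sutured Floer homology. Friedl, Juh\'asz and Rasmussen showed that the sutured polytope determines the sutured Thurston norm~\cite{FJR11}, and Juh\'asz related the dimension of that polytope to product annuli~\cite{Juh10}. For torus boundary, the genus can be read from the immersed curve invariant~\cite{HRW22}. Computing a relative norm by doubling is a standard device; see~\cite{CC06}. The proof of Theorem~\ref{thm:johannson} adapts to subsurface projections the boundary-compression method used in~\cite{Har02,Li10}.

\begin{remark}\label{rem:limits}
These results fall short of determining the whole characteristic submanifold. We do not know whether bordered Floer homology detects essential annuli with isotopic ends, or product regions over pairs of pants. Nor do we determine which maps supported on $U$ really occur in Theorem~\ref{thm:johannson}. Finally, the arguments use gradings and give no lower bound on ranks. So they do not bear on the rank of $\HFa$ of a homology sphere containing an incompressible surface.
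\end{remark}

Section~\ref{sec:background} recalls the results we use and sets up the grading. Theorem~\ref{thm:genus} and Corollary~\ref{cor:annuli} are proved in Section~\ref{sec:genus}. Section~\ref{sec:annuli} contains the proofs of Theorems~\ref{thm:one-test} and~\ref{thm:window} and of Corollary~\ref{cor:volume}. Section~\ref{sec:symmetries} proves Theorem~\ref{thm:johannson}, and Section~\ref{sec:comp} explains why the two tests are algorithmic.

\section{Background}\label{sec:background}

Floer homology has coefficients in $\Ftwo$. Ordinary homology has integer coefficients unless others are shown.

\subsection{The Thurston norm}
Let $M$ be a compact, oriented $3$-manifold and $\xi\in H_2(M)$. The Thurston norm $\|\xi\|_M$ is the least value of $\chi_-$ on a closed, embedded, oriented surface representing $\xi$. Gabai proved that singular surfaces give the same minimum~\cite[Corollary 6.18]{Gab83}. We use this in the following form.

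\begin{theorem}\label{thm:gabai}
If $f\colon M\to N$ is a continuous map of compact, oriented $3$-manifolds then $\|f_*\xi\|_N\le\|\xi\|_M$ for every $\xi\in H_2(M)$.
\end{theorem}

\begin{theorem}\label{thm:norm}
If $M$ is closed, connected and oriented then $w_M(\eta)=\|\PD(\eta)\|_M$ for every $\eta\in H^1(M;\ZZ)$.
\end{theorem}

The usual statement is that $\|\xi\|_M$ is the maximum of $\langle c_1(\spinc),\xi\rangle$ over those $\spinc$ with $\HFa(M,\spinc)\ne0$. This is due to Ozsv\'ath and Szab\'o with twisted coefficients~\cite{OS04b}. For untwisted coefficients and irreducible $M$, see~\cite[Theorem 2.2]{HN10} and~\cite{Ni14}; the general case follows from the K\"unneth formula. To obtain Theorem~\ref{thm:norm}, apply this statement to $\pm\xi$ and use $c_1(\spinc)-c_1(\spinc')=2(\spinc-\spinc')$.

\subsection{Bordered Floer homology}\label{sec:bordered}
We need only the homological part of the grading in~\cite[Chapter 10]{LOT18}, but we record it for all $\SpinC$-structures at once.

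Fix a pointed matched circle for $F$, and let $P\subset F$ contain one point from each matched pair. Let $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta,z)$ be a provincially admissible bordered Heegaard diagram for $Y$. Place $\Sigma$ in $Y$ so that $\bdy\Sigma$ is the pointed matched circle in $F$ and the $\alpha$-arcs are the cores of the $1$-handles of $F$.

Given generators $\x$ and $\y$, choose a $1$-chain $b$ in $\boldsymbol\beta$ with $\bdy b=\x-\y$. Choose a $1$-chain $a$ in $\boldsymbol\alpha$ such that $\bdy a-(\y-\x)$ is supported in $P$. Put
\[
\epsilon(\x,\y)=[a+b]\in H_1(Y,P).
\]
The choices matter only up to $\alpha$- and $\beta$-circles, which bound disks in $Y$. So $\epsilon$ is well defined and additive. Hence $\epsilon(\x,\y)=\gr(\y)-\gr(\x)$ for a function $\gr$ with values in $H_1(Y,P)$, unique up to translation.

The support of a strand diagram $\rho$ is a $1$-chain in $\bdy\Sigma$. Adding multiples of the $\alpha$-arcs moves its boundary into $P$, giving a class $[\rho]\in H_1(F,P)$. The boundary of a domain is nullhomologous in $Y$. Therefore, after fixing the sign of $[\rho]$ once and for all,
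\[
\gr(\y)-\gr(\x)=i_*[\rho]\qquad\text{whenever $\rho\otimes\y$ occurs in $\delta^1(\x)$},
\]
where $i\colon F\to Y$ is the inclusion. The module $\CFAa$ is graded in the same way, with the opposite sign.

\begin{definition}\label{def:equiv}
The manifolds $Y$ and $Y'$ are \emph{Floer equivalent} if, for some choice of diagrams, the following exist.
\begin{enumerate}
\item An isomorphism $\theta\colon H_1(Y)\to H_1(Y')$ commuting with the maps from $H_1(F)$. It extends uniquely to an isomorphism $H_1(Y,P)\to H_1(Y',P)$ commuting with the maps from $H_1(F,P)$.
\item A homotopy equivalence $\CFDa(Y)\simeq\CFDa(Y')$ which is homogeneous for some normalization of the gradings. This means that each term $\x\mapsto\rho\otimes\y$ satisfies $\gr(\y)-\theta\gr(\x)=i_*[\rho]$, and likewise for the homotopy inverse and the homotopies.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:replace}
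Suppose $Y$ and $Y'$ are Floer equivalent. Let $M=Z\cup_F(\pm Y)$ be closed and connected, and let $M'=Z\cup_F(\pm Y')$. Then there is an isomorphism $\Theta\colon H_1(M)\to H_1(M')$ which commutes with the maps from $H_1(Z)$ and carries $\Delta(M)$ to $\Delta(M')$.
\end{proposition}
\begin{proof}
Reversing the orientation of a closed manifold does not change $\Delta$, so we may assume the sign is positive. By the Mayer--Vietoris sequence,
\[
H_1(M,P)=\bigl(H_1(Z,P)\oplus H_1(Y,P)\bigr)/H_1(F,P),
\]
and similarly for $M'$. So $\mathrm{id}\oplus\theta$ induces an isomorphism $H_1(M,P)\to H_1(M',P)$. It restricts to an isomorphism $\Theta$ of the subgroups $H_1(M)$ and $H_1(M')$.

Choose an admissible diagram for $Z$, and grade $\CFAa(Z)\boxtimes\CFDa(Y)$ by the sum of the two gradings. Its generators are the generators of the glued diagram. The difference between the gradings of two of them is the usual class $\epsilon\in H_1(M)$, which is dual to the difference of their $\SpinC$-structures~\cite{OS04a}. This is because the $1$-cycle defining that class is the sum of the two relative cycles above.

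The pairing theorem~\cite{LOT18} gives $\CFAa(Z)\boxtimes\CFDa(Y)\simeq\CFa(M)$. The maps in that theorem count holomorphic curves, so they relate only generators connected by a domain, and hence preserve this grading. Tensoring the homogeneous equivalence with the identity of $\CFAa(Z)$ now gives an isomorphism $\HFa(M)\cong\HFa(M')$ under which the relative $\SpinC$-gradings correspond via $\Theta$.
\end{proof}

\subsection{The characteristic submanifold}
Let $V\subset Y$ be the characteristic submanifold of Jaco--Shalen and Johannson~\cite{JS79,Joh79}. A \emph{page} is a component of $V$ which is an $I$-bundle over a surface of negative Euler characteristic. It meets $F$ in its horizontal boundary. The other components of $V$ meet $F$ in annuli, if at all.

Let $H\subset F$ be the union of the horizontal boundaries of the pages. Exchanging the endpoints of each fiber defines a free, orientation-reversing involution $\iota\colon H\to H$.

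Every essential annulus in $Y$ can be isotoped into $V$, and an essential annulus in a page is isotopic to a vertical one. We use the following consequence.

\begin{lemma}\label{lem:enclose}
Suppose $c_0\cup(-c_1)$ bounds an annulus in $Y$, where $c_0$ and $c_1$ are essential and are not isotopic as unoriented curves. Then $c_0$ can be isotoped into $V\cap F$. If it is isotopic to a non-peripheral curve $c$ in $H$, then $c_1$ is isotopic to $\iota(c)$ as an oriented curve.
\end{lemma}

\section{Bordered Floer homology detects minimal genus}\label{sec:genus}

Fix a multicurve $C$, and write $M=M_C(Y)$. The tori $T$ cut $M$ into two copies of $Y\cup_{F\setminus A}(-Y)$. The annuli $A$ cut $N$ into $Y$ and $-Y$. These two splittings give Mayer--Vietoris maps
\[
\bdy_T\colon H_2(M)\to H_1(T),\qquad \bdy_A\colon H_2(N)\to H_1(A).
\]
Orient $T$ so that $\eta|_T=\kappa$ if and only if $\bdy_T\PD(\eta)=[C]$.

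\begin{lemma}\label{lem:double}
We have $2\,x_Y(C)=\min\{\|\xi\|_M\mid \xi\in H_2(M),\ \bdy_T\xi=[C]\}$.
\end{lemma}
\begin{proof}
Suppose $S\subset Y$ has $\bdy S=C$. No component of $S$ is a disk, since $F$ is incompressible. So its double $S\cup_C(-S)\subset N\subset M$ has $\chi_-=2\chi_-(S)$. The class $\xi$ of the double satisfies $\bdy_T\xi=[C]$. This shows that the minimum is at most $2\,x_Y(C)$.

Conversely, suppose $\bdy_T\xi=[C]$. Let $r\colon M\to N$ be the map that folds the double. It takes $T$ to $A$, respects the two splittings, and fixes $C$. So $\bdy_A(r_*\xi)=[C]$. By Theorem~\ref{thm:gabai}, $\|r_*\xi\|_N\le\|\xi\|_M$.

The manifold $N$ is irreducible, because $Y$ is irreducible and $A$ is incompressible. Hence $r_*\xi$ has a norm-minimizing representative $Q$ which is incompressible and has no sphere components. Isotope $Q$ so that it meets $A$ in circles that are essential in both surfaces. Then $A$ cuts $Q$ into surfaces $Q_0\subset Y$ and $Q_1\subset -Y$ with no disk or sphere components, and
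\[
\|r_*\xi\|_N=-\chi(Q_0)-\chi(Q_1).
\]

In each component of $A$, the boundary of $Q_0$ consists of parallel copies of the core, with algebraic count one. If there is more than one copy, then some two adjacent copies have opposite orientations. Attach the annulus between them to $Q_0$ and push it into the interior of $Y$. Repeating this gives an embedded oriented surface $S_0$ with $\bdy S_0=C$ and $\chi(S_0)=\chi(Q_0)$. Every component of $S_0$ has non-positive Euler characteristic, so $x_Y(C)\le-\chi(Q_0)$.

The same argument applies to $Q_1$ with its orientation reversed. Therefore $2\,x_Y(C)\le\|\xi\|_M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Equation~\eqref{eq:genus} follows from Lemma~\ref{lem:double} and Theorem~\ref{thm:norm}.

Now let $Y'$ be Floer equivalent to $Y$. Pass from $M_C(Y)$ to $M_C(Y')$ by replacing the four copies of $\pm Y$ one at a time. At each step, the complement $Z$ of the copy being replaced contains $W_C$, and hence contains $T$. Applying Proposition~\ref{prop:replace} four times gives an isomorphism $H_1(M_C(Y))\to H_1(M_C(Y'))$ which commutes with the maps from $H_1(T)$ and identifies the sets $\Delta$. The dual isomorphism on $H^1$ preserves both the condition $\eta|_T=\kappa$ and the Floer width. So the right sides of Equation~\eqref{eq:genus} for $Y$ and $Y'$ agree.
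\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:annuli}]
If $C$ bounds an annulus then $x_Y(C)=0$. Conversely, suppose $\bdy S=C$ and $\chi_-(S)=0$. The component of $S$ containing $c_0$ is not a disk, so it is an annulus. Its other end must be $-c_1$. Now apply Theorem~\ref{thm:genus}.
\end{proof}

\begin{remark}\label{rem:ungraded}
In one case the grading can be dropped. Suppose $H_2(Y)=H_2(Y')=0$ and $C$ is nullhomologous in $F$. Then any ungraded homotopy equivalence $\CFDa(Y)\simeq\CFDa(Y')$ implies $x_Y(C)=x_{Y'}(C)$.

Indeed, a surface bounded by $C$ is then trivial in $H_2(Y,F)$. So the minimum in Equation~\eqref{eq:genus} can be taken over classes $\eta$ that vanish on the four copies of $\pm Y$. These correspond to the classes on $W_C$ that vanish on $\bdy W_C$. In the proof of Proposition~\ref{prop:replace}, the grading by such a class comes from $\CFAa(Z)$ alone, so every homotopy equivalence preserves it.
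\end{remark}

\section{Essential annuli and the characteristic submanifold}\label{sec:annuli}

\begin{proof}[Proof of Theorem~\ref{thm:one-test}]
The span of $\Delta(DY)$ fails to contain the image of $H_1(F;\QQ)$ exactly when some $\eta\in H^1(DY;\ZZ)$ vanishes on $\Delta(DY)$ and has $\eta|_F\ne0$. The set $\Delta(DY)$ is symmetric about $0$. So, by Theorem~\ref{thm:norm}, $\eta$ vanishes on it exactly when $\PD(\eta)$ has Thurston norm zero.

If $B\subset Y$ is an annulus with $[\bdy B]\neq0$, its double is a torus whose dual class is such an $\eta$.

Conversely, suppose such an $\eta$ exists. Since $DY$ is irreducible, $\PD(\eta)$ is represented by a union $Q$ of disjoint incompressible tori. Isotope $Q$ so that it meets $F$ in curves that are essential in both surfaces. Then $Q\cap Y$ is a union of annuli and tori. Its boundary is Poincar\'e dual to $\pm\eta|_F\ne0$, so one of the annuli has nonzero boundary class.
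\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Let $V$, $H$ and $\iota$ refer to the characteristic submanifold of $Y'$. In this proof, a \emph{curve} in $S$ is an oriented, essential, non-peripheral simple closed curve. For such a curve $c$ and $t\in\{0,1\}$, write $c_t=j(c\times\{t\})$.

The curves $c_0$ and $c_1$ are non-peripheral in disjoint $\pi_1$-injective subsurfaces of $F$, so they are not isotopic. The multicurve $c_0\cup(-c_1)$ bounds an annulus in $Y$. By Theorem~\ref{thm:genus} and Corollary~\ref{cor:annuli}, it also bounds one in $Y'$. By Lemma~\ref{lem:enclose}, each $c_t$ can be isotoped into $V\cap F$.

Let $R$ be a component of $S$, and put $R_t=j(R\times\{t\})$. Since $R$ is not a pair of pants, its curves fill it. None of the corresponding curves $c_t$ crosses $\bdy(V\cap F)$ essentially, so $R_t$ can be isotoped off $\bdy(V\cap F)$. It then lies either in $V\cap F$ or in its complement. In the second case each $c_t$ would be isotopic to a component of $\bdy(V\cap F)$. This is impossible, because $c_t$ is non-peripheral in $R_t$.

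So $R_t$ is isotopic into $V\cap F$. As $\chi(R_t)<0$, it is isotopic into $H$, and the curves $c_t$ are non-peripheral there. Lemma~\ref{lem:enclose} now gives
\begin{equation}\label{eq:iota}
\iota(c_0)\simeq c_1\qquad\text{as oriented curves, for every curve $c\subset S$.}
\end{equation}

Give $H$ an $\iota$-invariant hyperbolic metric with geodesic boundary. Each $R_t$ is represented by an open subsurface $R_t^*$ whose frontier is geodesic. These open subsurfaces are pairwise disjoint, as $R$ and $t$ vary. The surface $R^*_t$ is the one filled by the curves $c_t$ with $c\subset R$. Thus Equation~\eqref{eq:iota} implies $\iota(R_0^*)=R_1^*$.

Isotope $j|_{S\times\{0\}}$ to an embedding $j_0$ that takes each $R$ to a compact core of $R_0^*$. Then $j_0(S)$ and $\iota j_0(S)$ are disjoint. The fibers of the pages that start on $j_0(S)$ therefore form a product region $j'$ in $Y'$, with ends $j_0$ and $\iota j_0$.

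It remains to compare $\iota j_0$ with $j|_{S\times\{1\}}$. On each component $R$ these embeddings have isotopic images and induce the same orientation. So, up to isotopy, they differ by a mapping class of $R$. By Equation~\eqref{eq:iota}, this mapping class fixes the isotopy class of every oriented curve.

The surface $R$ has boundary, since $F$ is connected. The only nontrivial mapping classes of such a surface which fix all unoriented curves are the following (see~\cite{Luo00}):
\begin{itemize}
\item the hyperelliptic involution of a torus with one or two holes, and
\item three involutions of the four-holed sphere, each permuting the boundary components in two pairs.
\end{itemize}
A hyperelliptic involution reverses every nonseparating curve. Each of the three involutions of the four-holed sphere exchanges the two sides of some curve, and so reverses that curve. Hence our mapping class is trivial.

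The ends of $j$ and $j'$ are thus isotopic component by component. In each case the components are disjoint, $\pi_1$-injective and of negative Euler characteristic, so the isotopies can be performed simultaneously.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:volume}]
Let $M$ be such a hyperbolic manifold. Recall that the guts of a manifold with incompressible boundary are what remains after removing its characteristic submanifold. Agol, Storm and Thurston proved that $\vol(M)\ge-v_8\,\chi(\guts(M\setminus F))$~\cite[Theorem 9.1]{AST07}. Each side of $F$ contributes a non-negative amount to this bound.

Let $H$ now refer to $Y$. We have $\chi(Y)=\frac12\chi(F)$, the pages have total Euler characteristic $\frac12\chi(H)$, and the other pieces of $V$ contribute zero. So
\[
\chi(\guts(Y))=\tfrac12\bigl(\chi(F)-\chi(H)\bigr).
\]
It therefore suffices to isotope $G$ off $H$.

Cut the base of each page along two-sided curves into pairs of pants and M\"obius bands. Over a pair of pants $R$ the bundle is a product, with horizontal boundary $R_0\cup R_1$. Each component of $\bdy R$ gives two curves, in $\bdy R_0$ and $\bdy R_1$, which cobound a vertical annulus. Either both of these curves lie in $\cA(Y)$, or they cobound an annulus in $F$. The interior of an annulus of the latter kind is disjoint from $R_0\cup R_1$, since otherwise it would contain one of these pairs of pants.

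Let $E$ be the union of $R_0$, $R_1$ and these annuli in $F$. Then $\chi(E)=-2$, and every component of $\bdy E$ lies in $\cA(Y)$. By hypothesis $G$ can be isotoped off $\bdy E$. No component of $G$ can lie in $E$, since each has Euler characteristic at most $-3$. So $G$ can be isotoped off $R_0\cup R_1$.

This holds for all of the pairs of pants, and hence for all of them at once, by taking geodesic representatives. The rest of $H$ consists of annuli, so $G$ can be isotoped off $H$.
\end{proof}

\section{Symmetries of the bordered module}\label{sec:symmetries}

In this section $Y$ has no essential annuli or tori. We use the following standard facts.

First, for each $m$ there are only finitely many isotopy classes of connected, two-sided, incompressible and boundary-incompressible surfaces $Q\subset Y$ with $\chi(Q)\ge-m$. This comes from normal surface theory; see~\cite{JO84} and~\cite[Section 6.3]{Mat03}.

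Second, let $U\subset F$ be a connected essential subsurface other than a pair of pants; annuli are allowed. Write $d_U(C,C')$ for the diameter of the union of the Masur--Minsky projections of $C$ and $C'$ to the curve complex of $U$~\cite{MM00}. It is defined when both $C$ and $C'$ meet $U$ essentially. There is a constant $K$ such that $d_U(C,C')\le K$ whenever $C$ and $C'$ are disjoint.

Third, every mapping class has a positive power $\psi$ which is a product of maps supported on disjoint subsurfaces $U_1,\dots,U_\ell$. Each factor is either pseudo-Anosov on $U_i$, or is a nonzero power of the Dehn twist in an annulus $U_i$ whose core is not isotopic into any other $U_j$. If $C$ meets $U_i$ essentially then $d_{U_i}(C,\psi^nC)\to\infty$ as $n\to\infty$~\cite{MM99,MM00}.

Call an oriented $1$-manifold in $F$ \emph{$U$-visible} if it has nonzero algebraic intersection number with some loop in $U$. Such a $1$-manifold meets $U$ essentially.

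\begin{lemma}\label{lem:projection}
Fix $U$ and $m$. The projections to $U$ of all $U$-visible multicurves $C$ with $x_Y(C)\le m$ form a bounded set.
\end{lemma}
\begin{proof}
Let $S$ be a surface with $\bdy S=C$ and $\chi_-(S)\le m$. Some component $Q$ of $S$ has $U$-visible boundary, and $\chi(Q)\ge-m$. Modify $Q$ by the following moves for as long as one of them applies.
\begin{enumerate}
\item Cap off an innermost component of $\bdy Q$ which is inessential in $F$.
\item Compress $Q$ along a curve which is essential in $Q$.
\item Boundary-compress $Q$ along an arc which is essential in $Q$.
\end{enumerate}
Each move preserves the class of $\bdy Q$ in $H_1(F)$. So after each move some component still has $U$-visible boundary; keep that component and discard any other. The component kept is neither closed nor a disk, so its Euler characteristic is at most $0$.

Each move raises the Euler characteristic of the surface kept by at least $1$. This is clear for the first move. The second move raises the total by $2$, and a discarded component is not a sphere. The third raises the total by $1$, and a discarded component has boundary but is not a disk.

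The process therefore stops after at most $m$ moves. It ends with an incompressible, boundary-incompressible surface $Q'$ with $\chi(Q')\ge-m$.

After any move, the new boundary can be isotoped off the old one. For the third move this holds because $Q$ is two-sided and the compressing disk meets it from one side. All of these boundaries are $U$-visible, so
\[
d_U(C,\bdy Q')\le K(m+1).
\]
There are only finitely many possibilities for $Q'$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:johannson}]
By Theorem~\ref{thm:genus}, $x_Y(\phi C)=x_Y(C)$ for every multicurve $C$. Let $\psi$ be a power of $\phi$ as in the third fact above, and let $U=U_1\cup\dots\cup U_\ell$.

Suppose that $H_1(U_i;\QQ)\to H_1(Y;\QQ)$ is nonzero for some $i$. Choose $h\in H^1(Y;\ZZ)$ with $h|_{U_i}\neq0$, and take an embedded surface dual to $h$. After capping off inessential circles, its boundary is a $U_i$-visible multicurve $C$ with $x_Y(C)<\infty$.

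Since $\psi$ preserves $U_i$, every $\psi^nC$ is $U_i$-visible. Also $x_Y(\psi^nC)=x_Y(C)$. By Lemma~\ref{lem:projection}, $d_{U_i}(C,\psi^nC)$ is bounded, which is a contradiction.

So $H_1(U;\QQ)$ maps into the kernel of $H_1(F;\QQ)\to H_1(Y;\QQ)$. The intersection form vanishes on this kernel. Hence $U$ contains no two curves with algebraic intersection number $1$, and every component of $U$ is planar. In particular $U\neq F$, so $\phi$ is not pseudo-Anosov.
\end{proof}

\section{Computationally effective versions}\label{sec:comp}

The groups $\HFa(M,\spinc)$ can be computed from a Heegaard diagram, for instance by factoring the gluing map into arcslides~\cite{LOT14}. So the finite sets $\Delta(DY)$ and $\Delta(M_C(Y))$ are computable, and no Novikov coefficients are involved. The test in Theorem~\ref{thm:one-test} is then a question of linear algebra over $\QQ$.

The minimum in Theorem~\ref{thm:genus} is the value of an integer linear program: minimize $t$ subject to $\eta|_T=\kappa$ and $\eta(\delta)\le t$ for all $\delta\in\Delta(M_C(Y))$. For Corollary~\ref{cor:annuli}, one only has to decide whether the linear equations $\eta|_T=\kappa$ and $\eta(\delta)=0$ have an integer solution. Normal surface theory already decides these questions, of course. The point is that here the answers are read from the bordered module.

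\end{document}
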